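\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\powerset}{\mathcal{P}}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title{Only an $\omega_1$-strongly compact cardinal can bound the tightness of products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The tightness of a product of two countably tight spaces is at most any $\omega_1$-strongly compact cardinal. Usuba showed that this bound is exact after adding a Cohen real. He asked whether it is exact in ZFC, and what happens for Fr\'echet--Urysohn spaces. We show that it is exact in ZFC, even when one factor is Fr\'echet--Urysohn, and that it is also the exact bound for $G_\delta$-modifications of countably tight spaces. However, when both factors are Fr\'echet--Urysohn, its exactness is independent of ZFC relative to a strongly compact cardinal.
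\end{abstract}

\maketitle

\section{Introduction}

The \emph{tightness} $t(X)$ of a topological space $X$ is the least infinite cardinal $\mu$ such that every point in the closure of a set $A \subset X$ is in the closure of a subset of $A$ of cardinality at most $\mu$. The space is \emph{countably tight} if $t(X) = \omega$. It is \emph{sequential} if every sequentially open set is open, and \emph{Fr\'echet--Urysohn} if every point in the closure of a set is the limit of a sequence from that set. Fr\'echet--Urysohn spaces are sequential, and sequential spaces are countably tight.

None of these properties is preserved by products. The standard counterexample is a \emph{sequential fan}, obtained from a disjoint union of convergent sequences by identifying their limits. Fans are Fr\'echet--Urysohn, but the square of the fan with $\omega_1$ sequences has uncountable tightness, and if $V = L$ then squares of fans have arbitrarily large tightness (see Eda, Gruenhage, Koszmider, Tamano, and Todor\v{c}evi\'{c} \cite{EGKTT}).

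Large cardinals put a limit on such examples. Let $\mu < \kappa$ be infinite cardinals and let $\powerset_\kappa(Z)$ be the set of subsets of $Z$ of cardinality less than $\kappa$. An ultrafilter on $\powerset_\kappa(Z)$ is \emph{fine} if it contains $\{s : z \in s\}$ for every $z \in Z$. Following Bagaria and Magidor \cite{BM1, BM2}, we call $\kappa$ \emph{$\mu^+$-strongly compact} if for every set $Z$ there is a fine $\mu^+$-complete ultrafilter on $\powerset_\kappa(Z)$.

Usuba \cite[Theorem 1.4]{UsuCompact} showed that if $\kappa$ is $\omega_1$-strongly compact, then $t(X \times Y) \le \kappa$ for all countably tight spaces $X$ and $Y$. He proved the converse under the assumption that the universe is a Cohen forcing extension \cite[Theorem 1.5]{UsuCompact}. He then asked whether the converse is a theorem of ZFC, and asked the same about Fr\'echet--Urysohn spaces \cite[Section 4]{UsuCompact}. We will answer both questions.

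There is a parallel problem for the \emph{$G_\delta$-modification} $X_\delta$ of a space $X$, which is the same set with the topology generated by the $G_\delta$ subsets of $X$. Answering a question of Dow, Juh\'asz, Soukup, Szentmikl\'ossy, and Weiss \cite{DJSSW}, Usuba \cite{UsuGdelta} found in ZFC a countably tight space $X$ with $t(X_\delta) > 2^\omega$. He also showed that $t(X_\delta)$ can be arbitrarily large below the first $\omega_1$-strongly compact cardinal, provided that the continuum is not too large. We will remove this proviso.\footnote{Examples for $G_\delta$-modifications can be converted into examples for products, as we do at the end of Section \ref{sec:gdelta}. So when the continuum is small, the converse for products can also be deduced from \cite{UsuGdelta}.}

An ultrafilter on a cardinal $\lambda$ is \emph{uniform} if all of its members have cardinality $\lambda$. The following proposition turns the absence of a complete uniform ultrafilter into a space.

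\begin{prop}[ZFC]\label{prop:square}
Let $\mu < \lambda$ be infinite cardinals such that $\lambda$ is regular and carries no uniform $\mu^+$-complete ultrafilter. Then there is a Hausdorff space $X$ with only one non-isolated point such that $t(X) \le \mu$ and $t(X \times X) \ge \lambda$.
\end{prop}

The hypothesis holds for every regular $\lambda > \mu$ such that there is no measurable cardinal in the interval $(\mu, \lambda]$. The spaces obtained are paracompact and zero-dimensional, as is every Hausdorff space with only one non-isolated point. The proposition leads to an exact bound at every level of tightness, and the case $\mu = \omega$ answers Usuba's first question.

\begin{thm}[ZFC]\label{thm:product}
For infinite cardinals $\mu < \kappa$, the following are equivalent.
\begin{enumerate}
\item $\kappa$ is $\mu^+$-strongly compact.
\item $t(X \times Y) \le \kappa$ for all spaces $X$ and $Y$ of tightness at most $\mu$.
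\item $t(X \times X) \le \kappa$ for every Hausdorff space $X$ of tightness at most $\mu$ with only one non-isolated point.
\end{enumerate}
\end{thm}

A variant of the construction, together with a theorem of Gitik and Shelah, gives more in the countable case.

\begin{thm}[ZFC]\label{thm:gdelta}
For an uncountable cardinal $\kappa$, the following are equivalent.
\begin{enumerate}
\item $\kappa$ is $\omega_1$-strongly compact.
\item $t(X_\delta) \le \kappa$ for every countably tight space $X$.
\item $t(X \times Y) \le \kappa$ for every countably tight space $X$ and every sequential fan $Y$.
\end{enumerate}
The same is true if $X$ is required to be Hausdorff with only one non-isolated point.
\end{thm}

So one of the two factors may be taken to be Fr\'echet--Urysohn. Finally, we will show that ZFC does not allow this for both.

\begin{thm}\label{thm:frechet}
If the existence of a strongly compact cardinal is consistent with ZFC, then it is consistent with ZFC that there is no measurable cardinal and $t(X \times Y) \le 2^\omega$ for all sequential spaces $X$ and $Y$.
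\end{thm}

In this model the products of Fr\'echet--Urysohn spaces have bounded tightness although no cardinal is $\omega_1$-strongly compact. In $L$ there is neither a bound nor such a cardinal. Therefore Usuba's second question is not decided by ZFC.

Our examples resemble the structures used by Wilson \cite[Section 3]{Wil1} to show that Weak Vop\v{e}nka's Principle implies Semi-Weak Vop\v{e}nka's Principle. His structures live on a power set. They record membership and non-membership in two separate relations, each guarded by an ordinal, and this forces every homomorphism to be one of the evident restriction maps. In the sequel \cite{Wil2}, any other homomorphism between similar structures yields a large cardinal.

We use this last idea with neighborhoods in place of homomorphisms. Our space is a power set with one extra point, and the two factors of its square record the members and the non-members of a set above a guarding ordinal. The evident neighborhoods of the extra point come from evaluating at ordinals, and they handle only small parts of the square. A neighborhood that handles all of it yields a complete ultrafilter. The new difficulty is that neighborhoods are closed under finite intersections, so we must allow evaluation at several ordinals at once and later separate the resulting ultrafilters.

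Proposition \ref{prop:square} and Theorem \ref{thm:product} will be proved in Section \ref{sec:square}, Theorem \ref{thm:gdelta} in Section \ref{sec:gdelta}, and Theorem \ref{thm:frechet} in Section \ref{sec:frechet}.

\section{Squares of large tightness}\label{sec:square}

In this section we construct the space of Proposition \ref{prop:square} and then deduce Theorem \ref{thm:product}.

Let $I$ be a proper ideal on a set $S$ that contains all singletons. We write $S_I$ for the space $S \cup \{\infty\}$ in which the points of $S$ are isolated and the neighborhoods of $\infty$ are the complements of the members of $I$. This space is Hausdorff, and $\infty$ is in the closure of a set $E \subset S$ if and only if $E \notin I$. Therefore $t(S_I) \le \mu$ if and only if every subset of $S$ that is not in $I$ has a subset of cardinality at most $\mu$ that is not in $I$.

\begin{proof}[Proof of Proposition \ref{prop:square}]
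Let $S$ be the set of all nonempty subsets of $\lambda$. A \emph{transversal} of a family $\mathcal{A} \subset S$ is a set that meets every member of $\mathcal{A}$. Define
\[ I = \{\mathcal{A} \subset S : \text{every subfamily of $\mathcal{A}$ of cardinality at most $\mu$ has a finite transversal}\}. \]
This is an ideal containing all singletons, and it is proper because $S$ has an infinite disjoint subfamily. Let $X = S_I$. The form of the definition of $I$ gives $t(X) \le \mu$.

Let $A \subset X \times X$ be the set of all pairs $\langle C, D\rangle$ of disjoint nonempty sets such that $C \cup D = [\gamma, \lambda)$ for some $\gamma < \lambda$. For $\mathcal{A} \in I$, the neighborhood $(X \setminus \mathcal{A})^2$ of $\langle \infty, \infty\rangle$ omits a pair $\langle C, D\rangle$ if and only if $C \in \mathcal{A}$ or $D \in \mathcal{A}$. Such neighborhoods form a base at $\langle \infty, \infty\rangle$. The following two claims show that $t(X \times X) \ge \lambda$.

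\begin{claim}
The point $\langle \infty, \infty\rangle$ is not in the closure of any set $A_0 \subset A$ of cardinality less than $\lambda$.
\end{claim}
\begin{proof}
Because $\lambda$ is regular, there is an ordinal $\alpha$ that belongs to $C \cup D$ for every pair $\langle C, D\rangle \in A_0$. The family $\{C \in S : \alpha \in C\}$ is in $I$ and contains a coordinate of every such pair.
\end{proof}

\begin{claim}
The point $\langle \infty, \infty\rangle$ is in the closure of $A$.
\end{claim}
\begin{proof}
Suppose toward a contradiction that some $\mathcal{A} \in I$ contains a coordinate of every pair in $A$.

First, there is a number $n \ge 1$ such that every finite subfamily of $\mathcal{A}$ has a transversal of size at most $n$. Otherwise we could take a counterexample for each $n$, and the union of these would be a countable subfamily with no finite transversal.

It follows that the sets $\{t \in \lambda^n : t_i \in C \text{ for some } i < n\}$, for $C \in \mathcal{A}$, have the finite intersection property. Take an ultrafilter on $\lambda^n$ containing all of them, and let $U_0, \ldots, U_{n-1}$ be its projections to the $n$ coordinates. Then
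\[ \mathcal{A} \subset U_0 \cup \cdots \cup U_{n-1}. \]

Because $\lambda$ is regular, there is an ordinal $\gamma < \lambda$ such that every non-uniform $U_i$ contains $[0, \gamma)$. Let $T = [\gamma, \lambda)$. For each $i < n$ there is a partition of $T$ into at most $\mu$ pieces, none of which is in $U_i$. For non-uniform $U_i$ the trivial partition works, and for uniform $U_i$ we use the hypothesis that $U_i$ is not $\mu^+$-complete. Take a common refinement of these partitions, and refine it further if necessary so that it has infinitely many nonempty pieces but still at most $\mu$.

Let $D$ be a nonempty union of finitely many pieces. Then $D$ is not in any $U_i$, so $D \notin \mathcal{A}$. The pair $\langle T \setminus D, D\rangle$ is in $A$, so $T \setminus D \in \mathcal{A}$. The sets $T \setminus D$ thus form a subfamily of $\mathcal{A}$ of cardinality at most $\mu$. This subfamily has no finite transversal, because every finite subset of $T$ is contained in some such $D$. This contradicts $\mathcal{A} \in I$.
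\end{proof}

This completes the proof of the proposition.
\end{proof}

To obtain Theorem \ref{thm:product} we need two known facts about cardinals $\kappa > \mu$. The first is that $\kappa$ is $\mu^+$-strongly compact if and only if every regular $\lambda \ge \kappa$ carries a uniform $\mu^+$-complete ultrafilter. This is Usuba's version \cite[Theorem 1.2]{UsuCompact} of a theorem of Ketonen \cite{Ket}. The second is that the least $\mu^+$-strongly compact cardinal, if there is one, is a limit cardinal (Bagaria and Magidor \cite{BM2}; see also \cite[Section 2]{UsuCompact}).

\begin{lem}[ZFC]\label{lem:bad-lambda}
If $\kappa > \mu$ is not $\mu^+$-strongly compact, then some regular cardinal $\lambda > \kappa$ carries no uniform $\mu^+$-complete ultrafilter.
\end{lem}
\begin{proof}
By the first fact no cardinal up to $\kappa$ is $\mu^+$-strongly compact, so by the second fact neither is $\kappa^+$. Now apply the first fact to $\kappa^+$.
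\end{proof}

The upper bounds come from integrating local choices along an ultrafilter, as in \cite[Lemma 2.1]{Wil1}. For $\mu = \omega$ the following lemma and its application to products are due to Usuba \cite[Section 4]{UsuCompact}, and his argument works in general.

\begin{lem}[ZFC]\label{lem:integrate}
Let $t(X) \le \mu$, let $U$ be a $\mu^+$-complete ultrafilter on a set $J$, and let $O_s \subset X$ be open for each $s \in J$. Then the set
\[ \lim\nolimits_U O_s = \{x \in X : x \in O_s \text{ for $U$-almost every } s\} \]
is open.
\end{lem}
\begin{proof}
If not, some point $x$ of this set is in the closure of a subset $B$ of its complement with $|B| \le \mu$. By completeness there is an index $s$ such that $x \in O_s$ and $B \cap O_s = \emptyset$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:product}]
Assume (1). Let $X$ and $Y$ have tightness at most $\mu$, let $A \subset X \times Y$, and suppose that $\langle x, y\rangle$ is not in the closure of any $s \in \powerset_\kappa(A)$. For each such $s$ choose open sets $N_s \ni x$ and $M_s \ni y$ such that $N_s \times M_s$ is disjoint from $s$. Let $U$ be a fine $\mu^+$-complete ultrafilter on $\powerset_\kappa(A)$. By Lemma \ref{lem:integrate}, the set $(\lim_U N_s) \times (\lim_U M_s)$ is a neighborhood of $\langle x, y\rangle$, and by fineness it is disjoint from $A$. This proves (2).

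Clearly (2) implies (3). If (1) fails, then (3) fails by Lemma \ref{lem:bad-lambda} and Proposition \ref{prop:square}.
\end{proof}

\section{$G_\delta$-modifications of large tightness}\label{sec:gdelta}

In this section we prove Theorem \ref{thm:gdelta}. We replace the partitions into two pieces used above by partitions into countably many pieces, which also index Usuba's examples in \cite{UsuCompact}. We will then have countably many ultrafilters to separate instead of finitely many, and this takes more work.

Given a countably complete ideal on a set $Z$, we call its members \emph{null} and the other subsets of $Z$ \emph{positive}. The ideal is \emph{$\sigma$-saturated} if every disjoint family of positive sets is countable. An \emph{atom} is a positive set that cannot be split into two positive sets. The ideal is \emph{$\aleph_0$-dense} if there is a countable family of positive sets such that every positive set contains one of them modulo a null set. We will use the following theorem.

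\begin{thm}[Gitik and Shelah \cite{GitShe}]\label{thm:GS}
Every proper countably complete $\aleph_0$-dense ideal on a set has an atom.
\end{thm}

A \emph{tuple filter} on $Z$ is a proper countably complete filter $F$ on $Z^m$ for some finite $m \ge 1$. A set of tuples is \emph{$F$-positive} if its complement is not in $F$. We say that $F$ \emph{hits} a set $L \subset Z$ if
\[ \{t \in Z^m : t_i \in L \text{ for some } i < m\} \in F, \]
and that $F$ \emph{avoids} an ideal if $(Z \setminus N)^m \in F$ for every null set $N$.

The next lemma will let us apply Theorem \ref{thm:GS}. In it, a \emph{normal} ideal on a regular uncountable cardinal $\nu$ is a proper $\nu$-complete ideal that contains all singletons and is closed under diagonal unions.

\begin{lem}[ZFC]\label{lem:dense}
Let $\mathcal{J}$ be a normal $\sigma$-saturated ideal on a regular uncountable cardinal $\nu$. Suppose there is a countable set $\mathcal{F}$ of tuple filters on $\nu$ avoiding $\mathcal{J}$ such that every positive set is hit by a member of $\mathcal{F}$. Then $\mathcal{J}$ is $\aleph_0$-dense.
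\end{lem}
\begin{proof}
Let $F \in \mathcal{F}$ be a filter on $\nu^m$, let $B = C_0 \times \cdots \times C_{m-1}$ be an $F$-positive box, and let $i < m$. The sets $E \subset \nu$ for which $\{t \in B : t_i \in E\}$ is not $F$-positive form a proper countably complete ideal extending $\mathcal{J}$. Take a maximal disjoint family of $\mathcal{J}$-positive members of this ideal. It is countable, so the complement $a(F,B,i)$ of its union is $\mathcal{J}$-positive. By maximality,
\begin{equation}\label{eq:projection}
\{t \in B : t_i \in E\} \text{ is $F$-positive for every positive set } E \subset a(F,B,i).
\end{equation}
Fix such a set $a(F,B,i)$ for all $F$, $B$, and $i$. Call a countable subalgebra $\mathcal{C}$ of $\powerset(\nu)$ \emph{closed} if it contains $a(F,B,i)$ whenever it contains the sides of $B$. Every countable family of sets is contained in a closed algebra, and the union of an increasing $\omega$-sequence of closed algebras is closed.

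\begin{claim}\label{claim:somewhere-dense}
If $\mathcal{C}$ is closed and $L \subset \nu$ is positive, then there is a positive set $C \in \mathcal{C}$ such that $C' \cap L$ is positive for every positive $C' \in \mathcal{C}$ with $C' \subset C$.
\end{claim}
\begin{proof}
If not, every positive member of $\mathcal{C}$ has a positive subset in $\mathcal{C}$ whose intersection with $L$ is null. Take a filter $F \in \mathcal{F}$ on $\nu^m$ that hits $L$. Starting from the box $\nu^m$, we shrink the sides one at a time. If $B$ is the current box, we replace its $i^\text{th}$ side by a positive set $C_i \subset a(F,B,i)$ in $\mathcal{C}$ such that $C_i \cap L$ is null. By \eqref{eq:projection} the box remains $F$-positive.

The final box contains a tuple that has a coordinate in $L$ and has no coordinate in the null set $\bigcup_{i<m} (C_i \cap L)$, because each of these two conditions holds on a set in $F$. This is a contradiction.
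\end{proof}

Now suppose that $\mathcal{J}$ is not $\aleph_0$-dense. By recursion on $\xi < \omega_1$, choose a closed algebra containing all previously chosen algebras and sets, and then a positive set that contains no positive member of this algebra modulo a null set. Some $F \in \mathcal{F}$ hits uncountably many of the chosen sets. Keeping the first $\omega$ of them, we obtain closed algebras $\mathcal{C}_0 \subset \mathcal{C}_1 \subset \cdots$ and sets $K_n \in \mathcal{C}_{n+1}$ such that $F$ hits each $K_n$ and $C \setminus K_n$ is positive for every positive $C \in \mathcal{C}_n$.

For every infinite $R \subset \omega$, the set $L = \bigcap_{n \in R} K_n$ is null. Otherwise Claim \ref{claim:somewhere-dense} applies to $L$ and $\mathcal{C} = \bigcup_n \mathcal{C}_n$, and the resulting set $C$ is in $\mathcal{C}_n$ for some $n \in R$. But then $C \setminus K_n$ is a positive subset of $C$ that is in $\mathcal{C}$ and is disjoint from $L$. Applying this to the tails of $R$, we see that the set
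\[ N(R) = \{\beta < \nu : \beta \in K_n \text{ for all but finitely many } n \in R\} \]
is also null.

For a finite set $s \subset \nu$, let $R_s = \{n : K_n \cap s = \emptyset\}$. Let $N$ be the set of all $\beta < \nu$ such that $\beta \in N(R_s)$ for some finite $s \subset \beta$ with $R_s$ infinite. By normality, $N$ is null. If $R_s$ is infinite, $s \subset \beta$, and $\beta \notin N$, then $R_{s \cup \{\beta\}}$ is infinite. Since $R_\emptyset = \omega$, induction shows that $R_s$ is infinite for every finite $s \subset \nu \setminus N$.

However, $F$ is countably complete, avoids $\mathcal{J}$, and hits every $K_n$. So some tuple from $\nu \setminus N$ has a coordinate in every $K_n$. The set $s$ of its coordinates satisfies $R_s = \emptyset$, a contradiction.
\end{proof}

We can now give the analogue of Proposition \ref{prop:square}.

\begin{prop}[ZFC]\label{prop:gdelta}
Let $\lambda$ be a regular uncountable cardinal that carries no uniform countably complete ultrafilter. Then there are a set $S$ and a proper ideal $I$ on $S$ containing all singletons such that:
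\begin{enumerate}
\item $S_I$ is countably tight,
\item every subset of $S$ of cardinality less than $\lambda$ is a countable union of members of $I$, and
\item $S$ is not a countable union of members of $I$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $S$ be the set of all functions $f : [\gamma, \lambda) \to \omega$ where $\gamma < \lambda$. A finite tuple of ordinals \emph{catches $f$ at level $k$} if one of its coordinates $\alpha$ satisfies $\alpha \in \dom(f)$ and $f(\alpha) \le k$. Let $I$ consist of all $\mathcal{A} \subset S$ such that for every countable $\mathcal{A}' \subset \mathcal{A}$ there are a finite tuple $t$ and a number $k$ such that $t$ catches every member of $\mathcal{A}'$ at level $k$. This is an ideal containing all singletons. It is proper because of the constant functions, and (1) follows from the form of its definition.

For (2), let $E \subset S$ have cardinality less than $\lambda$ and take $\alpha$ in the domain of every member of $E$. Then $E$ is the union of the sets $\{f \in E : f(\alpha) \le k\}$, each of which is in $I$.

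For (3), suppose toward a contradiction that $S = \bigcup_{k \ge 1} \mathcal{A}_k$ where each $\mathcal{A}_k$ is in $I$. For a member of $I$, the length of $t$ and the level can be bounded independently of $\mathcal{A}'$, since a countable union of countable counterexamples is countable. So after reindexing and inserting empty families, we may assume that every countable subfamily of $\mathcal{A}_k$ is caught at level $k$ by a single tuple in $\lambda^k$. The sets
\[ \{t \in \lambda^k : t \text{ catches } f \text{ at level } k\}, \quad f \in \mathcal{A}_k, \]
therefore generate a proper countably complete filter $F_k$ on $\lambda^k$. Extend $F_k$ to an ultrafilter $W_k$, and for $i < k$ let $U_{k,i}$ be the projection of $W_k$ to the $i^\text{th}$ coordinate.

Call a set $N \subset \lambda$ \emph{null} if there is a function $g : N \to \omega$ such that
\begin{equation}\label{eq:null}
\{\alpha \in N : g(\alpha) > k\} \in U_{k,i} \quad \text{whenever $U_{k,i}$ is uniform and contains $N$.}
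\end{equation}
Subsets of null sets are null. If the sets $N_n$ are disjoint and null with witnesses $g_n$, then the function equal to $g_n + n$ on each $N_n$ witnesses that their union is null. Indeed, an ultrafilter containing the union contains either $N_n$ for some $n \le k$ or else $\bigcup_{n > k} N_n$. So the null sets form a countably complete ideal $\mathcal{N}$.

A set that belongs to no uniform $U_{k,i}$ is vacuously null. It follows that bounded subsets of $\lambda$ are null, and that $\mathcal{N}$ is $\sigma$-saturated because there are only countably many $U_{k,i}$.

First we discard the coordinates that concentrate on null sets.

\begin{claim}\label{claim:increasing}
The ideal $\mathcal{N}$ is proper. Moreover, there are tuple filters $G_k$ on $\lambda$ avoiding $\mathcal{N}$, indexed by a set $K \subset \omega$, with the following property. If $L_0 \subset L_1 \subset \cdots$ are subsets of $\lambda$ whose union has null complement, then $G_k$ hits $L_k$ for some $k \in K$.
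\end{claim}
\begin{proof}
Call a coordinate $i < k$ of $\lambda^k$ \emph{dead} if $U_{k,i}$ contains a null set, and \emph{live} otherwise. Take $\gamma < \lambda$ such that every non-uniform $U_{k,i}$ contains $[0,\gamma)$. Take a null set $N_0 \supset [0,\gamma)$ that belongs to $U_{k,i}$ for every dead coordinate, and a function $g$ on $N_0$ satisfying \eqref{eq:null}. For each dead coordinate $i$ of $\lambda^k$, the ultrafilter $U_{k,i}$ contains the set
\[ H_k = [0,\gamma) \cup \{\alpha \in N_0 : g(\alpha) > k\}. \]

Let $F'_k$ be the filter generated by $F_k$, the set of tuples whose dead coordinates all lie in $H_k$, and, for each null set $N$, the set of tuples whose live coordinates all lie outside $N$. It is contained in $W_k$, so it is proper. It is countably complete because $F_k$ and $\mathcal{N}$ are. Let $K$ be the set of $k$ for which there is a live coordinate, and for $k \in K$ let $G_k$ be the projection of $F'_k$ to the live coordinates. Then $G_k$ avoids $\mathcal{N}$.

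Given the sets $L_n$, define $f : [\gamma, \lambda) \to \omega$ by
\[ f(\alpha) = \begin{cases}
g(\alpha) & \text{if } \alpha \in N_0,\\
\min\{n : \alpha \in L_n\} & \text{if } \alpha \in \bigcup_n L_n \setminus N_0,\\
0 & \text{otherwise.}
\end{cases} \]
Take $k$ such that $f \in \mathcal{A}_k$. Then $F'_k$-almost every tuple catches $f$ at level $k$. It cannot do so in a dead coordinate, because $f > k$ on $H_k \cap \dom(f)$. Its live coordinates lie in $\bigcup_n L_n \setminus N_0$, so one of them lies in $L_k$. Therefore $k \in K$ and $G_k$ hits $L_k$.

Taking $L_n = \lambda$ for all $n$ shows that a live coordinate exists, so $\lambda$ is not null.
\end{proof}

Next we arrange that every positive set is hit, at the cost of passing to a subset of $\lambda$.

\begin{claim}\label{claim:all-hit}
There are a positive set $P \subset \lambda$ and a countable set $\mathcal{G}$ of tuple filters on $\lambda$ avoiding $\mathcal{N}$ such that every positive subset of $P$ is hit by a member of $\mathcal{G}$.
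\end{claim}
\begin{proof}
We define countable sets $\mathcal{G}_\xi$ of tuple filters and disjoint positive sets $M_\xi$ by recursion. Let $\mathcal{G}_0 = \{G_k : k \in K\}$, and take unions at limit stages. At stage $\xi$, if possible, choose a positive set $M_\xi$ that is disjoint from the earlier ones and is hit by no member of $\mathcal{G}_\xi$. For each $F \in \mathcal{G}_\xi$, the set of tuples with no coordinate in $M_\xi$ is then $F$-positive, so together with $F$ it generates a tuple filter. Add all of these filters to $\mathcal{G}_\xi$ to obtain $\mathcal{G}_{\xi+1}$.

By $\sigma$-saturation the recursion stops at some countable stage $\eta$. Let $\mathcal{G} = \mathcal{G}_\eta$ and $P = \lambda \setminus \bigcup_{\xi < \eta} M_\xi$. Every positive subset of $P$ is hit by a member of $\mathcal{G}$, and it remains to see that $P$ is positive.

If $P$ is null, write $\bigcup_{\xi < \eta} M_\xi$ as the union of an increasing sequence of sets $L_n$, each of which is a finite union of sets $M_\xi$. Fix $k \in K$. Following $G_k$ through the finitely many stages that contribute to $L_k$, in increasing order, we find a proper filter extending $G_k$ that contains the set of tuples with no coordinate in $L_k$. So $G_k$ does not hit $L_k$ for any $k \in K$, contradicting Claim \ref{claim:increasing}.
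\end{proof}

The ideal $\mathcal{N}$ has no atom, since an atom $L$ would give the uniform countably complete ultrafilter $\{E \subset \lambda : L \setminus E \in \mathcal{N}\}$. This is the only use of our hypothesis that there is no such ultrafilter. Finally we project $\mathcal{N}$ to a normal ideal, by standard arguments of Tarski and Solovay (see \cite{Sol} and \cite[Chapters 10 and 22]{Jech}).

\begin{claim}\label{claim:normal}
There are a regular uncountable cardinal $\nu$, a positive set $P' \subset P$, and a function $h : P' \to \nu$ such that $\mathcal{J} = \{E \subset \nu : h^{-1}[E] \in \mathcal{N}\}$ is a normal $\sigma$-saturated ideal with no atom.
\end{claim}
\begin{proof}
Build a tree of subsets of $P$ with $\omega_1$ levels and root $P$, by splitting each positive node into two positive sets and taking intersections along branches at limit levels. Null nodes are terminal. Each level has countably many positive nodes, so each level has at most $2^\omega$ nodes. No point lies in a positive node on every level, because the halves discarded along its branch would contradict $\sigma$-saturation. So $P$ is a union of at most $2^\omega$ null sets.

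Let $\nu \le 2^\omega$ be least such that some positive subset of $P$ is a union of $\nu$ null sets. Then $\nu$ is regular and uncountable, and $\mathcal{N}$ is $\nu$-complete on $P$. Consider the functions from positive subsets of $P$ to $\nu$ all of whose fibers are null. There is one, $h$, such that no other is defined on a subset of $\dom(h)$ and is pointwise smaller than $h$ there. Otherwise, by gluing along maximal disjoint families of positive sets, we could decrease any such function at almost every point of its domain. Doing this $\omega$ times would give an infinite descending sequence of ordinals.

For this $h$, the ideal $\mathcal{J}$ is proper, $\nu$-complete, and $\sigma$-saturated, and it contains all singletons. If a regressive function $r$ on a $\mathcal{J}$-positive set had all of its fibers in $\mathcal{J}$, then $r \circ h$ would contradict the choice of $h$. So $\mathcal{J}$ is normal. It has no atom because $\nu \le 2^\omega$ is not measurable.
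\end{proof}

We transfer the filters of Claim \ref{claim:all-hit} to $\nu$. Given a filter $F \in \mathcal{G}$ on $\lambda^m$, choose $u \subset m$ such that the set $T$ of tuples $t$ with $\{i : t_i \in P'\} = u$ is $F$-positive. If $u$ is empty, then $F$ hits no subset of $P'$ and we discard it. Otherwise, restrict $F$ to $T$ and take its image under the map $t \mapsto \langle h(t_i) : i \in u\rangle$. The result is a tuple filter on $\nu$ that avoids $\mathcal{J}$ and hits $E$ whenever $F$ hits $h^{-1}[E]$.

These countably many filters satisfy the hypothesis of Lemma \ref{lem:dense}, so $\mathcal{J}$ is $\aleph_0$-dense. Since $\mathcal{J}$ has no atom, this contradicts Theorem \ref{thm:GS} and proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gdelta}]
Assume (1). Then (3) holds by Theorem \ref{thm:product}. Statement (2) is also known \cite{UsuGdelta}, and we recall the argument. Let $X$ be countably tight, let $A \subset X$, and suppose that $x$ is not in the $X_\delta$-closure of any $s \in \powerset_\kappa(A)$. Choose open sets $O_{s,n} \ni x$ such that $\bigcap_n O_{s,n}$ is disjoint from $s$, and let $U$ be a fine countably complete ultrafilter on $\powerset_\kappa(A)$. By Lemma \ref{lem:integrate}, $\bigcap_n \lim_U O_{s,n}$ is a $G_\delta$ set containing $x$. By fineness and countable completeness it is disjoint from $A$.

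Now assume that (1) fails. Take $\lambda > \kappa$ from Lemma \ref{lem:bad-lambda} with $\mu = \omega$, and take $S$ and $I$ from Proposition \ref{prop:gdelta}. In the $G_\delta$-modification of $S_I$, the point $\infty$ is in the closure of a set $E \subset S$ if and only if $E$ is not a countable union of members of $I$. So this modification has tightness at least $\lambda$, and (2) fails.

To refute (3), let $I^*$ be the ideal of subsets of $\omega \times S$ whose sections are all in $I$, and let $X = (\omega \times S)_{I^*}$, which is countably tight. Let $Y = (S \times \omega) \cup \{\infty\}$ be the fan with one sequence for each element of $S$. For $E \subset S$ let
\[ A_E = \big\{ \big\langle \langle n, f\rangle, \langle f, n\rangle \big\rangle : f \in E \text{ and } n < \omega \big\}. \]
Some neighborhood of $\langle \infty, \infty\rangle$ is disjoint from $A_E$ if and only if there are sets $\mathcal{A}_n \in I$ such that each $f \in E$ belongs to all but finitely many $\mathcal{A}_n$. This happens if and only if $E$ is a countable union of members of $I$. So $\langle \infty, \infty\rangle$ is in the closure of $A_S$, but not in the closure of any subset of $A_S$ of cardinality less than $\lambda$. Therefore $t(X \times Y) \ge \lambda > \kappa$.
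\end{proof}

\section{A model in which products of sequential spaces have bounded tightness}\label{sec:frechet}

In this section we prove Theorem \ref{thm:frechet}. For sequential spaces, the ultrafilter in Lemma \ref{lem:integrate} can be replaced by a real-valued measure. This use of measures follows the work of Nyikos \cite{Nyi} on the normal Moore space problem. The measures are provided by the following lemma of Solovay \cite{Sol}, whose proof we recall because we need it for arbitrary index sets.

\begin{lem}[ZFC]\label{lem:solovay}
Let $U$ be a countably complete ultrafilter on a set $J$. In any generic extension $V[G]$ by a measure algebra, there is a countably additive probability measure $m$, defined on all subsets of $J$, such that $m(E) = 1$ for every $E \in U$.
\end{lem}
\begin{proof}
Let $p$ be the probability measure of the algebra. Every real-valued function on $J$ is constant on a set in $U$. Given a name $\dot{E}$ for a subset of $J$ and an element $b$ of the algebra, let $p_{\dot{E}}(b)$ be the value taken $U$-almost everywhere by the function $s \mapsto p(b \wedge \|\check{s} \in \dot{E}\|)$. By countable completeness of $U$, this defines a countably additive measure $p_{\dot{E}} \le p$. Its Radon--Nikodym derivative is a measurable function into $[0,1]$, and so it names a real number, which we take to be $m(\dot{E}^G)$.

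If $b$ forces that two names are equal, then their derivatives agree almost everywhere on $b$, so $m$ is well defined. If $\dot{E}$ is forced to be the disjoint union of the sets $\dot{E}_n$, then $p_{\dot{E}} = \sum_n p_{\dot{E}_n}$, so $m$ is countably additive. If $E \in U$, then $p_{\check{E}} = p$, so $m(E) = 1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:frechet}]
Let $\kappa$ be strongly compact. We may assume that there is no inaccessible cardinal above $\kappa$, by cutting off the universe at the first one. Let $V[G]$ be obtained by adding $\kappa$ random reals. In $V[G]$ we have $2^\omega = \kappa$ and there is still no inaccessible cardinal above $\kappa$, so there is no measurable cardinal.

Work in $V[G]$. Let $X$ and $Y$ be sequential, let $A = \{a_\xi : \xi < \theta\}$ be a subset of $X \times Y$, and suppose that $\langle x, y\rangle$ is not in the closure of any subset of $A$ of cardinality less than $\kappa$. Let $J = \powerset_\kappa(\theta)^V$. Applying Lemma \ref{lem:solovay} to a fine countably complete ultrafilter in $V$, we obtain a measure $m$ on $J$ such that $m\{s : \xi \in s\} = 1$ for every $\xi < \theta$.

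For each $s \in J$ choose open sets $N_s \ni x$ and $M_s \ni y$ such that $a_\xi \notin N_s \times M_s$ for all $\xi \in s$. Define
\[ N = \big\{u \in X : m\{s : u \in N_s\} > \tfrac12\big\} \quad\text{and}\quad M = \big\{v \in Y : m\{s : v \in M_s\} > \tfrac12\big\}. \]
Then $x \in N$ and $y \in M$. If a sequence of points $u_n$ converges to $u \in N$, then every $N_s$ containing $u$ contains all but finitely many $u_n$. By Fatou's lemma,
\[ \liminf_n m\{s : u_n \in N_s\} \ge m\{s : u \in N_s\} > \tfrac12. \]
So $N$ is sequentially open and therefore open. The same is true of $M$.

If some $a_\xi = \langle u, v\rangle$ were in $N \times M$, then the sets $\{s : u \in N_s\}$, $\{s : v \in M_s\}$, and $\{s : \xi \in s\}$ would have a common element, contradicting the choice of $N_s$ and $M_s$. Therefore $\langle x, y\rangle$ is not in the closure of $A$. This shows that $t(X \times Y) \le \kappa = 2^\omega$.
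\end{proof}

\begin{rem}
Theorem \ref{thm:gdelta} applies in this model. There the product of two sequential spaces always has tightness at most $2^\omega$, whereas the product of a countably tight space with a sequential fan can have arbitrarily large tightness.
\end{rem}

\end{document}
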